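# Annihilating polynomials for quadratic forms without Stirling numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Wannemacker determined the integer polynomials that annihilate all even-dimensional torsion forms over a field satisfying a non-vanishing condition. This settled a conjecture of Ongenae and Van Geel. We prove his theorem in half a page, using the binomial theorem and finite differences. In a separate supplement we determine the same ideal for every field of characteristic not 2.

## 1. Introduction

Let $F$ be a field of characteristic not 2. Write $W$ for its Witt ring, $I$ for the ideal of even-dimensional forms, and $W_t$ for the torsion subgroup of $W$. Put $T=I\cap W_t$, and let $T^n$ be the $n$-th power of this ideal. Define
$$A_t=\{f\in\mathbb Z[X] : f(x)=0\text{ for all }x\in T\},\qquad A_t'=A_t\cap X\mathbb Z[X].$$
Let $v(n)=\sum_{j\ge1}\lfloor n/2^j\rfloor$ be the exponent of 2 in $n!$. Then $v(2i+1)=v(2i)$, and $v(n)\le n-1$ for $n\ge1$.

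**Theorem 1** (De Wannemacker [1, Theorem 3.3]). *Let $r\ge1$, and define $k$ by $v(2k-2)<r\le v(2k)$. Suppose that $2^rW_t=0$ and $2^{r-1}T^{2k-1}\ne0$. Then $A_t'$ is the ideal*
$$J'=\bigl(2^rX,\ 2^{r-v(2)}X^2,\ 2^{r-v(4)}X^4,\ \dots,\ 2^{r-v(2k-2)}X^{2k-2},\ X^{2k}\bigr).$$

**Previous work.** Lewis [5] gave the first explicit annihilating polynomials for quadratic forms. Ongenae and Van Geel [7] conjectured the nonreal case of Theorem 1 (Corollary 2(b) below) and proved it for fields of level at most 16.

The only general proof I know is that of [1]. It expands the value of a polynomial at a sum of Pfister forms in terms of Stirling numbers, and proves a lower bound for the 2-adic valuations of these numbers. The bound, a Taylor shift and Kummer's formula give one inclusion. For the other, it uses the generation of $T$ by torsion 1-fold Pfister forms, derives a triangular system of equations, and solves the system by applying the bound again.

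**What is new.** Section 2 gives a complete proof of Theorem 1 that needs none of these steps. About quadratic forms it uses only diagonalization and $\langle a\rangle^2=1$. Section 3 deduces the conjecture. Section 4, which is not needed for either, finds generators of $A_t$ with no hypothesis on $F$. That problem is left open in [1, Remark 3.7], and I know of no earlier solution.

The two ideas in Section 2 are known in other settings. The divisibility (1) reflects the divided powers on Witt rings found by Marshall [6] (see also Totaro [9]), but we prove it directly. Extracting a leading coefficient by finite differences is classical, and is familiar from the theory of polynomials vanishing modulo an integer, which goes back to Kempner [4].

## 2. Proof of Theorem 1

Call a monomial $cX^n\in\mathbb Z[X]$ with $n\ge1$ *admissible* if $2^r$ divides $n!\,c$. The listed generators of $J'$ are admissible. Every admissible monomial is a multiple of one of them, because $v(2i+1)=v(2i)$. So it suffices to show that $A_t'$ consists of the sums of admissible monomials.

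**Step 1. Admissible monomials vanish on $T$.** We claim that every $x\in I$ satisfies
$$x^n\in 2^{v(n)}W\qquad\text{for all }n\ge0. \tag{1}$$
A binary form $x=\langle a,b\rangle$ has $x^2=2\langle a\rangle x$. Hence $x^n\in2^{n-1}W$ for $n\ge1$, and (1) holds. If (1) holds for $x$ and $y$, then it holds for $x+y$, because each term $\binom ni x^iy^{n-i}$ is divisible by the 2-part of $\binom ni\,i!\,(n-i)!=n!$. Every element of $I$ is a sum of binary forms, so the claim follows.

Now let $x\in T$, let $cX^n$ be admissible, and write $x^n=2^{v(n)}w$. Since $x^n$ is torsion, so is $w$. Therefore $cx^n=c\,2^{v(n)}w\in2^rW_t=0$.

**Step 2. The leading term $cX^n$ of a nonzero $f\in A_t'$ is admissible.** If $n\ge2k$, then $2^r$ divides $n!$ and there is nothing to prove. So let $n\le2k-1$.

For $x\in T$ and $g\in W[X]$, put $\Delta_xg=g(X+x)-g(X)$. If $g$ vanishes on $T$, so does $\Delta_xg$. Since $\Delta_xX^m=mxX^{m-1}+(\text{lower terms})$, we have
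$$\Delta_{x_1}\cdots\Delta_{x_n}f=n!\,c\,x_1\cdots x_n\qquad(x_1,\dots,x_n\in T).$$
This constant polynomial vanishes on $T$, so it is zero. Thus $n!\,c$ kills $T^n$, which contains $T^{2k-1}$. By the hypotheses, $T^{2k-1}$ has an element of additive order exactly $2^r$. Hence $2^r$ divides $n!\,c$.

By the two steps, removing the leading term of a nonzero $f\in A_t'$ removes an admissible monomial and leaves an element of $A'_t$. Induction on the number of terms finishes the proof. ∎

## 3. The conjecture of Ongenae and Van Geel

Let $A$ be the ideal of integer polynomials vanishing on all of $W$. Recall that $1\in W$ has infinite additive order if $F$ is real. If $F$ is nonreal, its level $s$ is a power of 2 and $1$ has order $2s$ (see [2]).

**Corollary 2.** *Let $r$ and $k$ be related as in Theorem 1.*

*(a) If $F$ is real and satisfies the hypotheses of Theorem 1, then $A_t=J'$.*

*(b) If $F$ has level $2^{r-1}$ and $2^{r-1}I^{2k-1}\neq0$, then $A_t=J'+(2^r)$, and $A$ is generated by*
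$$2^{r-v(2i)}X^{2i}(X-1)^{2i}\quad(0\le i<k)\qquad\text{and}\qquad X^{2k}(X-1)^{2k}.$$

*Proof.* Since $0\in T$, a polynomial $f$ lies in $A_t$ exactly when $f(0)$ is zero in $W$ and $f-f(0)\in A_t'$. In case (b) we have $2^rW=0$ and $T=I$. So Theorem 1 gives both descriptions of $A_t$.

In case (b), $W=I\cup(1+I)$ gives $A=A_t\cap A_o$, where $A_o=\{g(X-1):g\in A_t\}$. Let $J$ be the ideal generated by the displayed polynomials. Both $A$ and $J$ contain $X^{2k}(X-1)^{2k}$, so we may compare them in
$$\mathbb Z[X]/\bigl(X^{2k}(X-1)^{2k}\bigr)\cong R_0\times R_1,\qquad R_j=\mathbb Z[X]/\bigl((X-j)^{2k}\bigr).$$
Since $X^{2k}\in A_t$ and $(X-1)^{2k}\in A_o$, the image of $A$ is $A_tR_0\times A_oR_1$. This is also the image of $J$, because $X-1$ is a unit in $R_0$ and $X$ is a unit in $R_1$. ∎

Part (a) is the statement in the introduction of [1]. Corollary 3.5 of the arXiv version also lists the constant $2^r$, which must be omitted for real fields.

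## 4. Supplement: arbitrary fields

We now drop the hypotheses of Theorem 1. For $n\ge0$ put
$$q_n=\prod_{i=0}^{n-1}(X-2i),\qquad K_n=T^{\lceil n/2\rceil}I^{\lfloor n/2\rfloor}.$$
Thus $q_0=1$ and $K_0=W$. If $F$ is nonreal, then $K_n=I^n$. Let $e_n\ge0$ generate the ideal $\{m\in\mathbb Z:mK_n=0\}$, and put $d_n=e_n/\gcd(e_n,n!)$.

The $q_n$ form a $\mathbb Z$-basis of $\mathbb Z[X]$. They appear in [1, Remark 3.7], which observes that $q_n$ maps $I$ into $2^{v(n)}I^n$.

**Theorem 3.** *Let $F$ be any field of characteristic not 2. An integer polynomial $f=\sum c_nq_n$ lies in $A_t$ if and only if $n!\,c_nK_n=0$ for all $n\ge0$. Equivalently,*
$$A_t=\bigoplus_{n\ge0}\mathbb Z\,d_nq_n.$$

Here we use one standard result: *$T$ is generated as an ideal by the torsion forms of the shape $\langle1,a\rangle$.* For nonreal fields this is clear from $\langle a,b\rangle=\langle a\rangle\langle1,ab\rangle$. For real fields it is due to Pfister [8, Satz 22]; see also [2, §31]. The generating function in (2) below is of the kind used by Garrel [3] to construct operations on $I$.

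*Proof.* Let $Y$ be the set of torsion forms $\langle1,a\rangle$, and let $Z=\{y\langle1,b\rangle:y\in Y,\ b\in F^*\}$. These sets generate the ideals $T$ and $TI$ respectively. We have $y^2=2y$ for $y\in Y$ and $z^2=4z$ for $z\in Z$.

Since $\langle b\rangle y=y\langle1,b\rangle-y$, the set $Y\cup Z$ generates $T$ as a group. Its elements have finite order, so every $x\in T$ is a sum
$$x=y_1+\dots+y_l+z_1+\dots+z_m\qquad(y_i\in Y,\ z_j\in Z).$$
Let $L:W[t]\to W$ be the $W$-linear map with $L(t^n)=n!\,c_n$. We claim that for every such sum
$$f(x)=L\Bigl(\prod_{i=1}^l(1+y_it)\prod_{j=1}^m\bigl(1+z_j(t+t^2)\bigr)\Bigr). \tag{2}$$

Regard the difference of the two sides as an integer polynomial in indeterminates $y_i,z_j$. Reduce it, using $y_i^2=2y_i$ and $z_j^2=4z_j$, to degree at most one in each. The result is zero provided that (2) holds at all integer points with $y_i\in\{0,2\}$ and $z_j\in\{0,4\}$. At such a point the product in (2) is $(1+2t)^{x/2}$, and its coefficient of $t^n$ is $2^n\binom{x/2}{n}=q_n(x)/n!$. This proves (2).

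*Sufficiency.* The ideals $K_n$ decrease, and $K_iK_j\subseteq K_{i+j}$ because $T\subseteq I$. Also $Y\subseteq K_1$ and $Z\subseteq K_2$. So the coefficient of $t^n$ in the product in (2) lies in $K_n$. If $n!\,c_nK_n=0$ for all $n$, it follows that $f(x)=0$.

*Necessity.* Let $f\in A_t$. We prove $n!\,c_nK_n=0$ by strong induction on $n\ge0$. Write $n=l+2m$ with $l\in\{0,1\}$. The products $\pi=y_1\cdots y_lz_1\cdots z_m$ generate the ideal $K_n=T^l(TI)^m$.

Apply (2) to every subsum of $y_1+\dots+y_l+z_1+\dots+z_m$, and take the alternating sum. This removes the summand 1 from each factor and gives
$$\pi\,L\bigl(t^l(t+t^2)^m\bigr)=0.$$
The polynomial $t^l(t+t^2)^m$ is monic of degree $n$. For $i<n$ we have $\pi\in K_i$, so $\pi L(t^i)=0$ by induction. Hence $n!\,c_n\pi=0$. ∎

**Corollary 4.** *For every nonreal field of characteristic not 2, the ideal $A$ is generated by the polynomials*
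$$d_n\,q_n(X)\,q_n(X-1)=d_n\prod_{i=0}^{2n-1}(X-i)\qquad(n\ge0).$$

*Proof.* Let the level be $2^{r-1}$, define $k$ as before, and put $N=2kr$. Then $d_0=2^r$ and $d_{2k}=1$. Since $q_{2k}\equiv X^{2k}\pmod 2$, the ideal $A_t$ contains $2^r$ and $X^N$. Likewise, the ideal generated by the displayed polynomials contains $2^r$ and $X^N(X-1)^N$.

Now repeat the comparison in the proof of Corollary 2, using the generators from Theorem 3 and the rings $R_j=\mathbb Z[X]/(2^r,(X-j)^N)$. It applies because $q_n(\pm1)$ is odd, so that $q_n(X-1)$ is a unit in $R_0$ and $q_n(X)$ is a unit in $R_1$. ∎
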